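\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=6.4in,height=8.5in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\bd}{{\mathbf d}}

\begin{document}

\title[Lelong numbers on multiprojective spaces]{Lelong numbers of currents of arbitrary bidegree on multiprojective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T$ be a positive closed current of any bidegree on $X=\PP^{n_1}\times\ldots\times\PP^{n_k}$. We find the largest Lelong number allowed by the cohomology class of $T$, and the sharp level above which the points of $X$ project into a linear subspace of given dimension of a factor. In bidegree $(1,1)$ we place the upper level sets in hypersurfaces of prescribed multidegree, with sharp levels in several cases, including every degree in a single factor. We also show that for a $(1,1)$ current of unit mass on $\PP^2$, the points with Lelong number greater than $2/(d+3)$ lie, with at most one exception, on a curve of degree $d$. This answers a question of Ki\c{s}isel and Yaz{\i}c{\i}.
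\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

For a positive closed current $T$ on a complex manifold, with Lelong numbers $\nu(T,x)$, we write
\[E_\alpha(T)=\{x:\,\nu(T,x)\geq\alpha\}\,,\qquad E^+_\alpha(T)=\{x:\,\nu(T,x)>\alpha\}\,.\]
The sets $E_\alpha(T)$, $\alpha>0$, are analytic by Siu's theorem \cite{Siu74}. On a projective space one can ask for which $\alpha$ the set $E^+_\alpha(T)$ must lie in a linear subspace, or in a hypersurface of given degree. This was studied by Coman \cite{C06}, Coman and Guedj \cite{CG09}, Coman and Truong \cite{CT15}, and Ki\c{s}isel and Yaz{\i}c{\i} \cite{KY}. For bidegree $(1,1)$, the question about hypersurfaces amounts to Chudnovsky's conjecture \cite{Ch}, recently proved by H\`a and Sivakumar \cite{HS}.

On products of projective spaces the two extreme bidegrees have been considered: bidimension $(1,1)$, for two factors, in \cite[Section 4]{CT15}, and bidegree $(1,1)$ by Coman and Heffers \cite{CH}. The conclusions of both papers concern linear subspaces. We treat here all bidegrees, and hypersurfaces of all degrees.

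Let
\[X=\PP^{n_1}\times\ldots\times\PP^{n_k}\,,\qquad n=n_1+\ldots+n_k\,,\]
let $\pi_j:X\to\PP^{n_j}$ be the projections, and set $\omega_j=\pi_j^\star\omega_{FS}$. Let $T\neq0$ be a positive closed current of bidimension $(p,p)$ on $X$, $1\leq p\leq n-1$. Its class is determined by the numbers
\begin{equation}\label{e:c}
c_I=\int_XT\wedge\omega_1^{i_1}\wedge\ldots\wedge\omega_k^{i_k}\,,\qquad I=(i_1,\ldots,i_k),\;\;0\leq i_j\leq n_j,\;\;|I|=p\,,
\end{equation}
and we put $a=\sum_Ic_I$. When $T$ has bidegree $(1,1)$ and is cohomologous to $a_1\omega_1+\ldots+a_k\omega_k$, the $c_I$ are the numbers $a_j$. We call a level $\alpha$ in a statement about $E^+_\alpha(T)$ \emph{sharp} if every class contains a current for which the statement fails for $E_\alpha(T)$.

Our first two results hold in every bidegree.

\begin{Theorem}\label{T:t1}
We have $\nu(T,x)\leq a$ for all $x\in X$. The set $E_a(T)$ is either empty or a product $L_1\times\ldots\times L_k$ of linear subspaces $L_j\subset\PP^{n_j}$.
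\end{Theorem}

\begin{Theorem}\label{T:t2}
For $1\leq j\leq k$ and $0\leq\ell\leq n_j-1$, let
\[\nu_{j,\ell}=\sum_Ic_I\,\min\left\{1,\frac{i_j+1}{\ell+2}\right\}.\]
Then $\pi_j\big(E^+_{\nu_{j,\ell}}(T)\big)$ is contained in an $\ell$-dimensional linear subspace of $\PP^{n_j}$. The level $\nu_{j,\ell}$ is sharp.
\end{Theorem}

For $p=n-1$, Theorem \ref{T:t1} is the description of $E_a(T)$ in \cite[Theorem 1.1]{CH}. For $p=n-1$ and $\ell=n_j-1$ we get $\nu_{j,\ell}=a-a_j/(n_j+1)$, and Theorem \ref{T:t2} becomes \cite[Theorem 1.2]{CH}. The case $k=1$, $\ell=p$ is \cite[Theorem 1.1]{CT15}. Both theorems come from an exact formula for the Lelong numbers of the cone over $T$ (Proposition \ref{P:cone}).

We turn to higher degrees. A \emph{hypersurface of multidegree} $\bd=(d_1,\ldots,d_k)\in\NN^k$ is the zero set of a nonzero form of that multidegree. For $\bd=0$ it is empty. Define
\begin{equation}\label{e:tau}
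\tau_\bd=\sum_Ic_I\prod_{j=1}^k\binom{i_j+d_j}{d_j}\binom{n_j+d_j}{d_j}^{-1}.
\end{equation}
In bidegree $(1,1)$ this reads $\tau_\bd=\sum_ja_jn_j/(n_j+d_j)$. By Example \ref{E:star}, every class contains a current for which $E_{\tau_\bd}(T)$ lies in no hypersurface of multidegree $\bd$. So the level $\tau_\bd$ is sharp whenever it is attained below.

\begin{Theorem}\label{T:t3}
Let $\bd\in\NN^k$.

(i) The set $E^+_{p!\,\tau_\bd}(T)$ is contained in a hypersurface of multidegree $\bd$. The level is $\tau_\bd$ if $p=1$.

(ii) If $T$ has bidegree $(1,1)$ and $q>0$, then $E^+_\sigma(T)$ is contained in a hypersurface of multidegree $\bd$, where
\[\sigma=\sum_{j=1}^k\min\big\{a_j,\,\max\{n_jq,\,a_j-d_jq\}\big\}\,.\]
We have $\sigma=\tau_\bd$ if $a_j=(n_j+d_j)q$ for all $j$ with $d_j>0$.

(iii) If $T$ has bidegree $(1,1)$ and $\emptyset\neq J\subset\{1,\ldots,k\}$, then there are hyperplanes $H_j\subset\PP^{n_j}$ such that
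\[E^+_\tau(T)\subset\bigcup_{j\in J}\pi_j^{-1}(H_j)\,,\qquad\tau=a-\sum_{j\in J}\frac{a_j}{n_j+1}\;.\]
Here $\tau=\tau_\bd$, where $d_j=1$ for $j\in J$ and $d_j=0$ otherwise.
\end{Theorem}

In particular, in bidegree $(1,1)$, for every class and every $d\geq1$, the set
\[\pi_j\big(E^+_\alpha(T)\big)\,,\qquad\alpha=a-\frac{d\,a_j}{n_j+d}\,,\]
lies in a hypersurface of degree $d$, and this level is sharp. Taking $q=\alpha/n$ in $(ii)$ also shows that, for any $\alpha>0$, the set $E^+_\alpha(T)$ lies in a hypersurface of multidegree $d_j=\max\{0,\lceil na_j/\alpha\rceil-n_j\}$.

Part $(ii)$ adapts the Frobenius argument of H\`a and Sivakumar \cite{HS} to several groups of variables. The case of a single nonzero $d_j$ could also be deduced from their theorem and the slicing argument of \cite{CH}. Part $(iii)$ uses Kempf's idea of an optimal destabilizing filtration \cite{Ke}, and $(i)$ uses the method of Green functions from \cite{C06}.

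For a two-dimensional factor the level can be lowered further, at the cost of one point.

\begin{Theorem}\label{T:t4}
Assume that $T$ has bidegree $(1,1)$ and $n_j=2$. Let $d\geq1$ and $\alpha=a-\frac{d+1}{d+3}\,a_j$. Then either $\pi_j\big(E^+_\alpha(T)\big)$ is contained in a curve of degree $d$, or it is finite and all but one of its points lie on a curve of degree $d$. The level $\alpha$ is sharp.
\end{Theorem}

The case $d=1$ is \cite[Theorem 1.3]{CH} for $n_j=2$. Theorem \ref{T:t4} improves the known results already for $X=\PP^2$ and $a=1$, where $\alpha=2/(d+3)$. Coman \cite{C06} proved it there for $d\leq2$. For general $d$, Ki\c{s}isel and Yaz{\i}c{\i} \cite{KY} obtained the level $3/(d+5)$ with two exceptional points, and asked whether the level $2/(d+3)$ suffices, again with two exceptional points.

It is natural to expect that $E^+_{\tau_\bd}(T)$ always lies in a hypersurface of multidegree $\bd$. We do not prove this in full. The theorems above establish it when $|\bd|\leq1$, when $p=1$, and, for $p=n-1$, when all $d_j\leq1$ or when the ratios $a_j/(n_j+d_j)$ with $d_j>0$ agree. In the other cases Theorem \ref{T:t3} determines the best level within a factor $p!$.

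\medskip

Section \ref{S:prelim} collects the known results that we use. Section \ref{S:cone} deals with cones over currents, and Section \ref{S:poly} with points of high multiplicity on hypersurfaces. The main theorems are proved in Section \ref{S:proofs}, which ends with the examples that show sharpness. The result on $\PP^2$ behind Theorem \ref{T:t4} is proved in Section \ref{S:plane}.

\section{Preliminaries}\label{S:prelim}

We take $dd^c=\frac{i}{\pi}\partial\overline\partial$, so that $\omega_{FS}=dd^c\log|z|$ in homogeneous coordinates, and we set $\beta=\frac12dd^c|\zeta|^2$ on $\CC^m$. If $R$ is a positive closed current of bidimension $(i,i)$ near $x\in\CC^m$, then
\[\nu(R,x,r)=r^{-2i}\int_{|\zeta-x|<r}R\wedge\beta^i\]
decreases to $\nu(R,x)$ as $r\searrow0$. For $i=0$, $R$ is a measure and $\nu(R,x)=R(\{x\})$. Lelong numbers do not depend on the coordinates, and are upper semicontinuous in $x$. If $R$ is a current on $\PP^m$, its mass is $\|R\|=\int R\wedge\omega_{FS}^i$, and in the chart $\CC^m\subset\PP^m$ Stokes' formula gives
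\begin{equation}\label{e:FS}
\int_{|\zeta|<r}R\wedge\omega_{FS}^i=\left(\frac{r^2}{1+r^2}\right)^i\nu(R,0,r)\,.
\end{equation}
In particular $\nu(R,x)\leq\|R\|$. For these facts see \cite{D93}. We also need the following results.

\smallskip

(A) A positive closed current $\Theta$ on $\CC^m$ is invariant under all complex homotheties centered at $x$ if and only if $\nu(\Theta,x,r)$ does not depend on $r$ \cite[Section 1]{BDM}.

\smallskip

(B) Let $\Omega$ be a K\"ahler form on $X$ and $S\subset X$ a finite set. Suppose that there is an $\Omega$-plurisubharmonic function which is continuous off $S$ and equals $\log\operatorname{dist}(\cdot,s)+O(1)$ near each $s\in S$. Then $\sum_{s\in S}\nu(T,s)\leq\int_XT\wedge\Omega^p$. This follows from Demailly's comparison theorem \cite{D93}: if $\varphi$ is such a function, the positive measure $T\wedge(\Omega+dd^c\varphi)^p$ has mass $\nu(T,s)$ at $s$.

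\smallskip

(C) If $u\not\equiv-\infty$ is plurisubharmonic on $\CC^n$, there is an entire function $f\not\equiv0$ with $\int|f|^2e^{-2u}(1+|\zeta|^2)^{-3n}<\infty$ \cite[Theorems 4.4.4 and 4.4.5]{Ho}.

\smallskip

Let $V_\bd$ be the space of forms of multidegree $\bd$, and $N=\dim V_\bd=\prod_j\binom{n_j+d_j}{d_j}$. We call $S\subset X$ an \emph{interpolation set} for $\bd$ if $|S|=N$ and no nonzero element of $V_\bd$ vanishes on $S$. By linear algebra, a set that lies in no hypersurface of multidegree $\bd$ contains an interpolation set.

The next lemma is the standard way to pass from currents to forms.

\begin{Lemma}\label{L:approx}
Let $T$ have bidegree $(1,1)$, let $S\subset X$ be finite and $r>0$. There is a nonzero form $f$ of multidegree $D_j=\lfloor ra_j\rfloor+3n$ with $\ord_sf>r\nu(T,s)-n$ for all $s\in S$.
\end{Lemma}

\begin{proof}
Choose an affine chart $\CC^n=\CC^{n_1}\times\ldots\times\CC^{n_k}$ containing $S$, with coordinates $\zeta=(\zeta^1,\ldots,\zeta^k)$. In it $T=dd^cu$, where $u\leq\sum_ja_j\log^+|\zeta^j|+O(1)$ (see \cite[Section 2]{CH}). Let $f$ be given by (C) for $ru$. The mean value inequality on unit balls gives
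\[|f(\zeta)|\leq C(1+|\zeta|)^{3n}\prod_j(1+|\zeta^j|)^{ra_j},\]
so $f$ is a polynomial of degree at most $D_j$ in $\zeta^j$. Near $s$ we have $u\leq\nu(T,s)\log|\zeta-s|+O(1)$. Hence $|f|^2|\zeta-s|^{-2r\nu(T,s)}$ is integrable there, which forces $\ord_sf>r\nu(T,s)-n$. It remains to homogenize $f$.
\end{proof}

\section{The cone over a current}\label{S:cone}

Let $M$ be a complex manifold and $Y=\PP^{m_1}\times\ldots\times\PP^{m_h}$. In this section $\omega_1,\ldots,\omega_h$ are the Fubini-Study forms of the factors of $Y$, and $\pi:M\times Y\to M$ is the projection. Let $\mathbb L_j$ be the total space of the tautological line bundle on $\PP^{m_j}$, which is also the blow-up of $\CC^{m_j+1}$ at $0$. We have two maps
\[M\times Y\;\stackrel{\rho}{\longleftarrow}\;M\times\mathbb L_1\times\ldots\times\mathbb L_h\;\stackrel{\mu}{\longrightarrow}\;M\times\CC^{m_1+1}\times\ldots\times\CC^{m_h+1},\]
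where $\rho$ is a submersion and $\mu$ is proper. If $T$ is a positive closed current of bidimension $(p,p)$ on $M\times Y$, its \emph{cone}
\[\widehat T=\mu_\star\rho^\star T\]
is positive and closed, of bidimension $(p+h,p+h)$. It is invariant under the action of $(\CC^*)^h$ that scales the factors $\CC^{m_j+1}$.

When $M$ is a point and $T$ is an algebraic cycle, formula \eqref{e:cone} below is the classical fact that the degree of the cone is the sum of the multidegrees.

\begin{Proposition}\label{P:cone}
For $K=(\kappa_1,\ldots,\kappa_h)\in\NN^h$ with $|K|\leq p$, let $R_K=\pi_\star(T\wedge\omega_1^{\kappa_1}\wedge\ldots\wedge\omega_h^{\kappa_h})$. Then for all $x\in M$,
\begin{equation}\label{e:cone}
\nu\big(\widehat T,(x,0)\big)=\sum_{|K|\leq p}\nu(R_K,x)\,.
\end{equation}
If $z=(z^1,\ldots,z^h)$, where all $z^j\neq0$, and $y=([z^1],\ldots,[z^h])$, then
\begin{equation}\label{e:usc}
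\nu\big(T,(x,y)\big)=\nu\big(\widehat T,(x,z)\big)\leq\nu\big(\widehat T,(x,0)\big)\,.
\end{equation}
\end{Proposition}

\begin{proof}
Near $(x,z)$ the map $\mu$ is invertible, and in suitable coordinates $\widehat T$ is the product of $T$ with $[\CC^h]$. This gives the equality in \eqref{e:usc}. The inequality follows by upper semicontinuity, on replacing $z$ by $tz$ and letting $t\to0$.

For \eqref{e:cone}, take coordinates $\zeta$ centered at $x$, and let $\beta_0=\frac12dd^c|\zeta|^2$, $\beta_j=\frac12dd^c|z^j|^2$, $P=p+h$. We expand $(\beta_0+\ldots+\beta_h)^P$ and compute, for $i+l_1+\ldots+l_h=P$,
\begin{equation}\label{e:term}
\frac{P!}{i!\,l_1!\cdots l_h!}\int_{|\zeta|^2+|z|^2<r^2}\rho^\star T\wedge\mu^\star\big(\beta_0^i\wedge\beta_1^{l_1}\wedge\ldots\wedge\beta_h^{l_h}\big)
\end{equation}
by integrating along the fibers of $\rho$. This term vanishes unless all $l_j\geq1$. So we write $l_j=\kappa_j+1$ and $l=l_1+\ldots+l_h$, and then $i=p-|K|$.

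Fix a point of $\PP^{m_j}$, and let $t_j$ be the fiber coordinate of $\mathbb L_j$ in a holomorphic frame which is normal at that point. Along the fiber over it,
\[|z^j|=|t_j|\,,\qquad\mu^\star\beta_j=\tfrac12dd^c|t_j|^2+|t_j|^2\omega_j\,.\]
The part of $\mu^\star\beta_j^{l_j}$ that contains $dt_j\wedge d\overline t_j$ is therefore $l_j|t_j|^{2\kappa_j}\,\frac12dd^c|t_j|^2\wedge\omega_j^{\kappa_j}$. In the variables $u_j=|t_j|^2$, the integral over the fiber is Dirichlet's integral
\[\int_{u_j>0,\;\sum u_j<r^2-|\zeta|^2}\;\prod_{j=1}^hl_ju_j^{l_j-1}\,du_j=\frac{l_1!\cdots l_h!}{l!}\,(r^2-|\zeta|^2)^l.\]
Hence \eqref{e:term} equals
\[\binom Pl\int_{|\zeta|<r}(r^2-|\zeta|^2)^l\,R_K\wedge\beta_0^i=\binom Pl\int_0^{r^2}l(r^2-u)^{l-1}u^i\,\nu(R_K,x,\sqrt u)\,du\,.\]
Since $\int_0^{r^2}l(r^2-u)^{l-1}u^i\,du=r^{2P}\,l!\,i!/P!$, this is $(\nu(R_K,x)+o(1))r^{2P}$ as $r\to0$. Summing over $K$ gives \eqref{e:cone}.
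\end{proof}

We return to $X$ and to the notation \eqref{e:c}.

\begin{Corollary}\label{C:red}
Fix $j$. There are positive closed currents $R_i$ of bidimension $(i,i)$ on $\PP^{n_j}$, $0\leq i\leq n_j$, such that
\[\|R_i\|=\sum_{I:\,i_j=i}c_I\,,\qquad\nu(T,x)\leq\sum_{i=0}^{n_j}\nu(R_i,\pi_j(x))\;\text{ for all }x\in X\,.\]
\end{Corollary}

\begin{proof}
If $k=1$ take $R_p=T$. Otherwise apply Proposition \ref{P:cone} with $M=\PP^{n_j}$ and $Y$ the product of the other factors, and let $R_i$ be the sum of the $R_K$ with $|K|=p-i$.
\end{proof}

For algebraic cycles, the next inequality follows from the description of effective cones of toric blow-ups of projective space (see \cite{CLO}).

\begin{Lemma}\label{L:lin}
Let $R$ be a positive closed current of bidimension $(i,i)$ on $\PP^m$, and let $x_1,\ldots,x_l$ be linearly independent points. Then
\[\sum_{b=1}^l\nu(R,x_b)\leq\min\{l,i+1\}\,\|R\|\,.\]
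\end{Lemma}

\begin{proof}
The bound $l\|R\|$ is clear. For the other one, we may assume that $x_b$ is the coordinate point at which the function $g_b=|z_b|^2/|z|^2$ equals $1$. Let $\lambda=R\wedge\omega_{FS}^i$. In the chart centered at $x_b$ we have $g_b=(1+|\zeta|^2)^{-1}$. So \eqref{e:FS} gives
\[\lambda(\{g_b>t\})\geq(1-t)^i\,\nu(R,x_b)\,,\qquad0<t<1\,.\]
Integrating in $t$ we obtain $\nu(R,x_b)\leq(i+1)\int g_b\,d\lambda$. The lemma follows because $\sum_bg_b\leq1$.
\end{proof}

\section{Points of high multiplicity on hypersurfaces}\label{S:poly}

In this section $f$ is a nonzero form of multidegree $(D_1,\ldots,D_k)$. The first result is a multigraded version of the estimate of H\`a and Sivakumar. The reduction to positive characteristic, and the extraction of a Frobenius coefficient by a Hasse derivative, are taken from \cite{HS}.

\begin{Proposition}\label{P:frob}
Let $S$ be an interpolation set for $\bd$, and $m=\min_{s\in S}\ord_sf$. Then for every $q>0$,
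\[m\leq\sum_{j=1}^k\min\big\{D_j,\,\max\{n_jq,\,D_j-d_jq\}\big\}\,.\]
\end{Proposition}

\begin{proof}
We work in an affine chart containing $S$, and write $\deg_j$ for the degree in the group of variables $\zeta^j$. Let $\Delta\neq0$ be the determinant formed by the values on $S$ of the monomials of $V_\bd$. Let $c\neq0$ be a coefficient of $f$, and fix an integer $B\geq\max_jD_j/q$. Consider the ring generated over $\mathbb Z$ by the coordinates of the points of $S$, the coefficients of $f$, and $1/(c\,\Delta\,B!)$. Its quotient by a maximal ideal is a finite field $\mathbb F$ of characteristic greater than $B$. Over $\mathbb F$ the polynomial $f$ is nonzero and has order at least $m$ on $S$, and $S$ is still an interpolation set. From now on we work over $\mathbb F$.

Let $Q\geq q$ be a power of the characteristic, and $r=\lfloor Q/q\rfloor$. Since $\mathbb F$ is perfect, we can write
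\[f^r=\sum_{\alpha\in\{0,\ldots,Q-1\}^n}\zeta^\alpha\,G_\alpha^Q\]
with polynomials $G_\alpha$. Choose $\alpha=(\alpha^1,\ldots,\alpha^k)$ with $G:=G_\alpha\neq0$ and $|\alpha|$ maximal. Distinct terms of the sum have no monomial in common, so
\begin{equation}\label{e:deg}
|\alpha^j|+Q\deg_jG\leq rD_j\,,\qquad1\leq j\leq k\,.
\end{equation}
For every $\gamma$ we have $G_\gamma(\zeta+\eta)^Q\equiv G_\gamma(\zeta)^Q$ modulo $(\eta_1^Q,\ldots,\eta_n^Q)$. By the maximality of $|\alpha|$, the coefficient of $\eta^\alpha$ in $f^r(\zeta+\eta)$ is therefore $G(\zeta)^Q$. Taking this coefficient lowers the order at a point by at most $|\alpha|$. Thus
\begin{equation}\label{e:ord}
rm\leq|\alpha|+Q\ord_sG\,,\qquad s\in S\,.
\end{equation}

By \eqref{e:deg}, $\deg_jG\leq B$ for all $j$, which is less than the characteristic. For a polynomial with such degrees, the derivative in a variable that occurs in it is nonzero. So by differentiating $G$ at most $(\deg_jG-d_j)^+$ times in the variables $\zeta^j$, for each $j$, we reach a nonzero element of $V_\bd$. This element does not vanish at some $s\in S$. For that point, $\ord_sG\leq\sum_j(\deg_jG-d_j)^+$. Now \eqref{e:ord} and \eqref{e:deg} give
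\[rm\leq\sum_{j=1}^k\Big(|\alpha^j|+Q(\deg_jG-d_j)^+\Big)\leq\sum_{j=1}^k\max\big\{|\alpha^j|,\,rD_j-d_jQ\big\}\,.\]
Both entries of the last maximum are at most $rD_j$, and $|\alpha^j|\leq n_jQ$. We divide by $r$ and let $Q\to\infty$, so that $Q/r\to q$.
\end{proof}

The second result holds without any relation between the degrees $D_j$. Its proof follows Kempf's method \cite{Ke}.

\begin{Proposition}\label{P:kempf}
Let $\emptyset\neq J\subset\{1,\ldots,k\}$ and $\tau=\sum_{j=1}^kD_j-\sum_{j\in J}D_j/(n_j+1)$. There are hyperplanes $H_j\subset\PP^{n_j}$ such that every $x\in X$ with $\ord_xf>\tau$ lies in $\bigcup_{j\in J}\pi_j^{-1}(H_j)$.
\end{Proposition}

\begin{proof}
By a \emph{weighting} $w$ we mean a choice, for each $j$, of a basis $y_{j,0},\ldots,y_{j,n_j}$ of the linear forms on $\CC^{n_j+1}$, together with real weights $w_{j,i}$, such that $\sum_iw_{j,i}=0$ for all $j$, and $w_{j,i}=0$ for $j\notin J$. Let $|w|$ be the Euclidean norm of the weights. Let $\lambda(w)$ be the least weight of a monomial in the $y_{j,i}$ that occurs in $f$. Both numbers depend only on the filtrations
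\[F_j^t(w)=\operatorname{span}\{y_{j,i}:\,w_{j,i}\geq t\}\,,\]
since these determine the filtration by weight on the space of forms. As the bases vary, only finitely many sets of monomials can occur in $f$. So $\lambda$ attains a maximum $\lambda_0$ on $\{|w|\leq1\}$, and $\lambda(w')\leq\lambda_0|w'|$ for all $w'$. Fix a maximizer $w$. For $j\in J$, let $H_j$ be the zero set of a nonzero element of $F_j^0(w)$. Such an element exists because the weights add up to $0$.

Let $x=(x_1,\ldots,x_k)$ satisfy $\ord_xf>\tau$. Two flags always have a common adapted basis. So we may choose the bases defining $w$, without changing its filtrations, so that $y_{j,i}(x_j)=0$ for all $j$ and all $i\geq1$. In the same bases define a weighting $v$ by
\[v_{j,0}=-\frac{n_j}{n_j+1}\,,\qquad v_{j,i}=\frac1{n_j+1}\quad(i\geq1)\,,\qquad j\in J\,.\]
Consider a monomial of $f$, and let $m_j$ be its degree in $y_{j,1},\ldots,y_{j,n_j}$. Then $\sum_jm_j\geq\ord_xf$ and $m_j\leq D_j$. Its $v$-weight is
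\[\sum_{j\in J}\Big(m_j-\frac{n_jD_j}{n_j+1}\Big)\geq\ord_xf-\tau>0\,.\]
Hence $\lambda(v)>0$. It follows that $\lambda_0>0$ and $|w|=1$. For $\varepsilon>0$,
\[\lambda_0+\varepsilon\lambda(v)\leq\lambda(w+\varepsilon v)\leq\lambda_0|w+\varepsilon v|\,.\]
Letting $\varepsilon\searrow0$ we get $0<\langle w,v\rangle=-\sum_{j\in J}w_{j,0}$. So $w_{j,0}<0$ for some $j\in J$. For this $j$ all elements of $F^0_j(w)$ vanish at $x_j$, and thus $x_j\in H_j$.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:t1}]
Apply Proposition \ref{P:cone} with $M$ a point and $Y=X$. Then $\widehat T$ is a current on $\CC^{n+k}$ with $\nu(\widehat T,0)=a$, and \eqref{e:usc} gives $\nu(T,x)\leq a$.

Let $W=\{z:\,\nu(\widehat T,z)=a\}$. As $\widehat T$ is invariant under homotheties, $\nu(\widehat T,0,r)=a$ for all $r$. For any $z$ we thus have $\nu(\widehat T,z,r)\leq a(1+|z|/r)^{2(p+k)}$, and monotonicity in $r$ yields $\nu(\widehat T,z,r)\leq a$. If $z\in W$, it follows that $\nu(\widehat T,z,r)$ is constant. By (A), $\widehat T$ is then invariant under the homotheties centered at $z$. Composing them with those centered at $0$, we see that $\widehat T$ is invariant under the translations by $\CC z$. Conversely, this invariance implies $z\in W$. Hence $W$ is a linear subspace.

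Since $W$ is invariant under $(\CC^*)^k$, it is a direct sum of subspaces $W_j\subset\CC^{n_j+1}$. By \eqref{e:usc}, $E_a(T)=\PP(W_1)\times\ldots\times\PP(W_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:t2}]
If the conclusion fails, there are $\ell+2$ points $x_b\in E^+_{\nu_{j,\ell}}(T)$ whose images under $\pi_j$ are linearly independent. Corollary \ref{C:red} and Lemma \ref{L:lin} give the contradiction
\[(\ell+2)\nu_{j,\ell}<\sum_b\nu(T,x_b)\leq\sum_i\min\{\ell+2,i+1\}\,\|R_i\|=(\ell+2)\nu_{j,\ell}\,.\]
Sharpness is shown in Example \ref{E:lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:t3}]
$(i)$ It suffices to show that every interpolation set $S$ for $\bd$ satisfies $\sum_{s\in S}\nu(T,s)\leq p!\,N\tau_\bd$. Let $(g_s)_{s\in S}$ be a basis of $V_\bd$ such that $g_s$ vanishes on $S\setminus\{s\}$ but not at $s$. Consider all the products
\[G=g_s\cdot y(z^j)\cdot\prod_{l\neq j}z^l_{b_l}\,.\]
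Here $s\in S$, $1\leq j\leq k$, the form $y$ runs over a basis of the linear forms vanishing at $\pi_j(s)$, and $z^l_{b_l}$ is any homogeneous coordinate of $\PP^{n_l}$. These products have multidegree $(d_1+1,\ldots,d_k+1)$. The $g_s$ have no common zero, so the common zero set of the $G$ is $S$. Moreover the $G$ generate the maximal ideal at each point of $S$. So (B) applies to
\[\varphi=\frac12\log\sum|G|^2-\sum_j(d_j+1)\log|z^j|\,,\qquad\Omega=\sum_j(d_j+1)\omega_j\,.\]
Since $(d+1)^i/i!\leq\binom{i+d}{d}$, we obtain
\[\sum_{s\in S}\nu(T,s)\leq\int_XT\wedge\Omega^p=p!\sum_Ic_I\prod_j\frac{(d_j+1)^{i_j}}{i_j!}\leq p!\,N\tau_\bd\,.\]

\smallskip

$(ii)$ Let $S$ be an interpolation set for $\bd$. Apply Proposition \ref{P:frob}, with $rq$ in place of $q$, to the form given by Lemma \ref{L:approx}. Dividing by $r$ and letting $r\to\infty$ we get $\min_{s\in S}\nu(T,s)\leq\sigma$. So $E^+_\sigma(T)$ contains no interpolation set, as claimed. The $j$-th term of $\sigma$ equals $a_jn_j/(n_j+d_j)$ if $d_j=0$ or if $a_j=(n_j+d_j)q$. This proves the last assertion.

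\smallskip

$(iii)$ For $x\in X$, let $Z_x$ be the set of tuples of hyperplanes $(H_j)_{j\in J}$ such that $\pi_j(x)\in H_j$ for some $j\in J$. It is closed in a product of dual projective spaces. Let $S\subset E^+_\tau(T)$ be finite. For large $r$, the form given by Lemma \ref{L:approx} has order greater than $r\tau+3nk$ at all points of $S$. So Proposition \ref{P:kempf} shows that $\bigcap_{x\in S}Z_x\neq\emptyset$. By compactness, the sets $Z_x$ with $x\in E^+_\tau(T)$ have a common point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:t4}]
In bidegree $(1,1)$, the currents of Corollary \ref{C:red} are $R_0=0$, $R_2=(a-a_j)[\PP^2]$, and a $(1,1)$ current $R_1$ of mass $a_j$. Hence
\[\pi_j\big(E^+_\alpha(T)\big)\subset E^+_{2a_j/(d+3)}(R_1)\,.\]
This set is empty if $a_j=0$. Otherwise we apply Theorem \ref{T:plane} to $(d+3)R_1/a_j$. Sharpness is shown in Example \ref{E:plane}.
\end{proof}

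The examples below are combinations of products $\Lambda_1\times\ldots\times\Lambda_k$ of linear subspaces. If $\dim\Lambda_j=i_j$, such a product has $c_I=1$, and its other numbers \eqref{e:c} vanish. So we can prescribe the class arbitrarily.

\begin{Example}\label{E:lin}
Say $j=1$. Fix a set $A$ of $\ell+2$ linearly independent points of $\PP^{n_1}$. For $i\leq\ell$, let $\Gamma_i$ be the average of the currents of integration on the $i$-planes spanned by $i+1$ points of $A$. For $i>\ell$, let $\Gamma_i$ be the current of integration on an $i$-plane containing $A$. Then $\Gamma_i$ has mass $1$, and Lelong number $\min\{1,(i+1)/(\ell+2)\}$ on $A$. For $l\geq2$ choose $i$-planes $\Lambda_{l,i}$ through a fixed point $x_l\in\PP^{n_l}$. The current
\[T=\sum_Ic_I\,\Gamma_{i_1}\times[\Lambda_{2,i_2}]\times\ldots\times[\Lambda_{k,i_k}]\]
has Lelong number $\nu_{1,\ell}$ on $A\times\{(x_2,\ldots,x_k)\}$, and $A$ lies in no $\ell$-plane.
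\end{Example}

\begin{Example}\label{E:star}
Take $n_j+d_j$ hyperplanes in general position in $\PP^{n_j}$, and let $S_j$ be the set of points that lie on $n_j$ of them. For $s\in S_j$, the union of the $d_j$ hyperplanes that miss $s$ contains $S_j\setminus\{s\}$. It follows that $S=S_1\times\ldots\times S_k$ is an interpolation set for $\bd$.

Let $\Gamma_{j,i}$ be the average of the currents of integration on the intersections of $n_j-i$ of these hyperplanes. It has mass $1$, and its Lelong number on $S_j$ is
\[\binom{n_j}{n_j-i}\binom{n_j+d_j}{n_j-i}^{-1}=\binom{i+d_j}{d_j}\binom{n_j+d_j}{d_j}^{-1}.\]
Thus $T=\sum_Ic_I\,\Gamma_{1,i_1}\times\ldots\times\Gamma_{k,i_k}$ has Lelong number $\tau_\bd$ on $S$.
\end{Example}

\begin{Example}\label{E:plane}
This configuration appears in \cite{KY}. Let $R$ be the average of $d+3$ lines in general position in $\PP^2$. Then $E_{2/(d+3)}(R)$ is the set of their intersection points. After any one of these points is removed, the set still contains all the intersection points of $d+2$ of the lines. So it lies on no curve of degree $d$, by Example \ref{E:star}. The current $T=a_j\pi_j^\star R+\sum_{l\neq j}a_l\pi_l^\star[H_l]$, with $H_l$ hyperplanes, shows that the level in Theorem \ref{T:t4} is sharp. If $a_j>0$, the same construction with $d+2$ lines shows that the exceptional point is needed.
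\end{Example}

\section{Currents on the projective plane}\label{S:plane}

It is convenient here to normalize the level instead of the mass.

\begin{Theorem}\label{T:plane}
Let $d\geq1$, and let $R$ be a positive closed $(1,1)$ current on $\PP^2$ with $\|R\|\leq d+3$. Then either $E^+_2(R)$ is contained in a curve of degree $d$, or it is finite and all but one of its points lie on a curve of degree $d$.
\end{Theorem}

As in \cite{KY}, we argue by induction and subtract a curve charged by $R$. When no curve is charged enough, we use the following lemma. This way of applying a vanishing theorem goes back to Esnault and Viehweg \cite{EV}.

\begin{Lemma}\label{L:nadel}
Let $d\geq0$. If $\|R\|<d+3$ and $E_1(R)$ is finite, then $|E_2(R)|\leq\binom{d+2}{2}$.
\end{Lemma}

\begin{proof}
Let $\mathcal J$ be the multiplier ideal sheaf of $R$. By Skoda's lemma \cite[Lemma 5.6]{D12}, the support of $\mathcal O/\mathcal J$ contains $E_2(R)$ and is contained in $E_1(R)$. In particular it is finite. The K\"ahler current $R+(d+3-\|R\|)\omega_{FS}$ is the curvature of a singular metric on $\mathcal O(d+3)$ with multiplier ideal $\mathcal J$. Nadel's vanishing theorem \cite[Theorem 5.11]{D12} gives $H^1(\PP^2,\mathcal O(d)\otimes\mathcal J)=0$. So $H^0(\PP^2,\mathcal O(d))$ maps onto $H^0(\PP^2,\mathcal O(d)\otimes\mathcal O/\mathcal J)$, whose dimension is at least $|E_2(R)|$.
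\end{proof}

\begin{proof}[Proof of Theorem \ref{T:plane}]
For $d=1$ and $d=2$ the statement is \cite[Theorems 1.1 and 1.2]{C06}. Let $d\geq3$, and assume the result for smaller degrees. Set $E=E^+_2(R)$ and $N=\binom{d+2}{2}$. Recall that if an irreducible curve $C$ lies in $E_\lambda(R)$, then $R-\lambda[C]$ is positive \cite{Siu74}.

Suppose first that $E$ is infinite. Then the analytic set $E_2(R)$ contains an irreducible curve $C$, of degree $e\leq(d+3)/2\leq d$. The current $R'=R-2[C]$ has mass at most $d+3-2e\leq(d-e)+2$. By Theorem \ref{T:t3} $(i)$ on $\PP^2$, the set $E^+_2(R')$ lies on a curve of degree $d-e$. This set contains $E\setminus C$, so $E$ lies on a curve of degree $d$.

Suppose now that $E$ is finite. We multiply $R$ by a constant slightly less than $1$, so that $\|R\|<d+3$ while still $\nu(R,\cdot)>2$ on $E$. Any $N-1$ points lie on a curve of degree $d$, so we are done if $|E|\leq N$. By Lemma \ref{L:nadel} this is the case when $E_1(R)$ is finite.

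Otherwise let $C\subset E_1(R)$ be an irreducible curve of least degree $e$, and put $R'=R-[C]$. Then
\[\|R'\|<d+3-e\,,\qquad E\setminus C\subset E^+_2(R')\,.\]
In particular $e\leq d+2$. We consider four cases.

\smallskip

{\em Case 1: $e<d$.} By induction, $E\setminus C$ lies on a curve of degree $d-e$ with at most one exception. We add $C$ to this curve.

\smallskip

{\em Case 2: $e=d$.} Here $\|R'\|<3$. A curve in $E_1(R')\subset E_1(R)$ would have degree less than $3\leq e$, against the choice of $C$. So $E_1(R')$ is finite. Lemma \ref{L:nadel}, in degree $0$, gives $|E\setminus C|\leq1$.

\smallskip

{\em Case 3: $e=d+1$.} Here $\|R'\|<2$, so $E\subset C$. The irreducible curve $C$ has at most $\binom d2$ singular points. The points of $E$ at which $C$ is smooth lie in $E^+_1(R')=E_2^+(2R')$. Since $\|2R'\|<4$, the theorem in degree $1$ shows that all but at most one of them are collinear. By B\'ezout's theorem there are at most $d+2$ of them. Thus $|E|\leq\binom d2+d+2\leq N$.

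\smallskip

{\em Case 4: $e=d+2$.} Here $\|R'\|<1$, so $C$ has multiplicity greater than $1$ at every point of $E$. Thus $|E|\leq\binom{d+1}2\leq N$.
\end{proof}

\begin{thebibliography}{CLO}

\bibitem[BDM]{BDM} M. Blel, J.-P. Demailly and M. Mouzali, {\em Sur l'existence du c\^one tangent \`a un courant positif ferm\'e}, Ark. Mat. {\bf 28} (1990), 231--248.

\bibitem[Ch]{Ch} G. V. Chudnovsky, {\em Singular points on complex hypersurfaces and multidimensional Schwarz lemma}, S\'eminaire de Th\'eorie des Nombres, Paris 1979--80, Progr. Math. {\bf 12}, Birkh\"auser, 1981, 29--69.

\bibitem[C]{C06} D. Coman, {\em Entire pluricomplex Green functions and Lelong numbers of projective currents}, Proc. Amer. Math. Soc. {\bf 134} (2006), 1927--1935.

\bibitem[CG]{CG09} D. Coman and V. Guedj, {\em Quasiplurisubharmonic Green functions}, J. Math. Pures Appl. (9) {\bf 92} (2009), 456--475.

\bibitem[CH]{CH} D. Coman and J. Heffers, {\em Lelong numbers of bidegree $(1,1)$ currents on multiprojective spaces}, Math. Z. {\bf 295} (2020), 1569--1582.

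\bibitem[CT]{CT15} D. Coman and T. T. Truong, {\em Geometric properties of upper level sets of Lelong numbers on projective spaces}, Math. Ann. {\bf 361} (2015), 981--994.

\bibitem[CLO]{CLO} I. Coskun, J. Lesieutre and J. C. Ottem, {\em Effective cones of cycles on blow-ups of projective space}, arXiv:1603.04808.

\bibitem[D1]{D93} J.-P. Demailly, {\em Monge-Amp\`ere operators, Lelong numbers and intersection theory}, Complex analysis and geometry, Plenum, New York, 1993, 115--193.

\bibitem[D2]{D12} J.-P. Demailly, {\em Analytic methods in algebraic geometry}, International Press, 2012.

\bibitem[EV]{EV} H. Esnault and E. Viehweg, {\em Sur une minoration du degr\'e d'hypersurfaces s'annulant en certains points}, Math. Ann. {\bf 263} (1983), 75--86.

\bibitem[HS]{HS} T. H. H\`a and A. Sivakumar, {\em Polynomial interpolation and the Waldschmidt constant of points in projective space}, arXiv:2608.16040.

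\bibitem[H]{Ho} L. H\"ormander, {\em An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[K]{Ke} G. R. Kempf, {\em Instability in invariant theory}, Ann. of Math. (2) {\bf 108} (1978), 299--316.

\bibitem[KY]{KY} A. U. \"O. Ki\c{s}isel and O. Yaz{\i}c{\i}, {\em Lelong numbers above an arbitrary bound and plane curves}, arXiv:2611.24365.

\bibitem[S]{Siu74} Y.-T. Siu, {\em Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. {\bf 27} (1974), 53--156.

\end{thebibliography}

\end{document}
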